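\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{axiom}[thm]{Axiom}
\numberwithin{equation}{section}
\newcommand{\Af}{\mathscr{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\kin}{\mathrm{kin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\begin{document}
\title{Spin and statistics without a commutativity postulate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
General spin--statistics theorems assume that observables commute, or that
fields commute or anticommute, at spacelike separation. Here these relations
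are derived. The main hypothesis is a cluster property: the vacuum state of
two regions converges in norm as they are moved apart. A locally covariant
theory with such a vacuum is shown to consist of ordinary Bose and Fermi
operators multiplied by constant Klein factors, which form an algebra with an
ergodic action of a compact group. In particular, it has a canonical subnet of
observables obeying Einstein causality, whose charges in the theory all have
finite statistics. If the theory is generated by finite-component fields, or
exhibits the Unruh effect, the Bose--Fermi grading is the rotation by $2\pi$.
The resulting commutation relations hold between topologically trivial regions
of every globally hyperbolic spacetime.
\end{abstract}

\section{Introduction}

\begin{quotation}
\emph{The justification for our postulate lies in the fact that measurements
at two space points with a space-like distance can never disturb each
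other\,\dots}\\ W.~Pauli, in \cite{Pauli}.
\end{quotation}

The postulate in question is spacelike commutativity, and the general theorems
on spin and statistics have rested on it ever since. In the Wightman framework,
one assumes that each field either commutes or anticommutes with its adjoint,
and proves that the spin selects the sign \cite{Burgoyne,LZ,SW}. In the
algebraic framework, one starts from commuting observables or from a graded
local net \cite{DHR1,DHR2,GL,MNO}. The same is true in curved spacetime
\cite{GLRV,Verch,HW}. Fewster \cite{Fewster} has given a particularly
economical formulation, which makes no use of fields. His rigidity argument
shows that if the $2\pi$-rotation grades the commutation relations of a locally
covariant theory in Minkowski space, then it does so in all spacetimes, and
that Einstein causality propagates in the same way. What remains to be
explained is why there should be any commutation relations to propagate.

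They do not follow from covariance and positivity of the energy. Jost's scalar
Fermi field has both properties, and even the Bisognano--Wichmann property, yet
no nontrivial operator of a wedge commutes with the algebra of the opposite
wedge \cite{BS}. Quons \cite{Quons} and free product nets \cite{DLR} give
further nonlocal models. Positive results have been of two kinds. For free
fields, various specific alternatives to the usual relations are inconsistent
with dynamics in curved spacetime \cite{PW,GT}. For general theories,
commutativity follows from other conditions that already compare different
orderings of operators, such as very fast decay of commutators \cite{BP},
covariance of time-ordered products \cite{Greenberg}, or a tensor structure on
the functor describing the theory \cite{BFIR}.

The aim of this paper is to derive the commutation relations from a hypothesis
that makes no such comparison. It says that vacuum experiments performed
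jointly in two sufficiently distant regions can hardly tell how distant the
regions are. We show that the local algebras must then have the form
\[
\R(O)\subset(\F(O)\vt\N)^G,
\]
with equality for wedges. Here $\F$ is a net with normal Bose--Fermi
commutation relations and compact gauge group $G$, and $\N$ is a fixed algebra
on which $G$ acts ergodically. The elements of $\N$ generalize the Klein
factors that relate abnormal to normal commutation relations \cite{Araki} and
parafields to ordinary fields \cite{DrHR}. Simple examples show that they
cannot be omitted. The spin--statistics connection then follows, in flat and
curved spacetimes, with no prior assumption on statistics.

There are two main ideas. The first is that conjugation by unitaries sent to
spacelike infinity defines completely positive maps, whose fixed points turn
out to commute exactly with everything at spacelike separation. The second is
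that norm convergence prevents the neutral component of a pair of charges from
disappearing as the pair is separated, and this forces finite statistics. In
local theories, charges were sent to infinity by Doplicher, Haag and Roberts
\cite{DHR1}, and clustering was used to prove finite statistics by Fredenhagen
\cite{Fredenhagen}. Our treatment of charged operators also borrows from the
theory of subfactors \cite{LRe,ILP,BDG}. The group $G$ and the algebra $\N$
are supplied by the duality theorems of Doplicher and Roberts \cite{DR} and
Pinzari and Roberts \cite{PR}. We begin with the assumptions, then construct
in turn the observables, their charges and the Klein factors, and come finally
to spin and to curved spacetimes.

\section{Locally covariant QFT without Einstein causality}

We use the version of locally covariant QFT \cite{BFV} described in
\cite[\S4]{Fewster}, in four dimensions. A theory is a functor $\Af$ from the
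category $\mathsf{FLoc}$ of globally hyperbolic spacetimes with a global
coframe to unital $C^*$-algebras and injective $*$-homomorphisms. It has the
timeslice property, and comes with natural isomorphisms $\zeta(S)$,
$S\in\mathrm{SL}(2,\CC)$, implementing rigid frame rotations. Only two
consequences of the latter are needed. First, $\zeta(-1)$ is an involutive
natural automorphism of $\Af$. Second,
$\Pc=\RR^4\rtimes\mathrm{SL}(2,\CC)$ acts covariantly on the kinematic net
$\Af^\kin(\M_0;\cdot)$ of Minkowski space $\M_0$, with translations acting
through the functor and $-1$ acting as $\zeta(-1)$. Theories defined on
spacetimes, or on spacetimes with spin structure, provide examples.
\emph{No commutation relations are assumed.}

Until Theorem~\ref{thm:curved}, $O$ denotes an open double cone in $\M_0$, $W$
a wedge, and $W'$ the opposite wedge.

\begin{axiom}[Vacuum]\label{ax:vac}
There is a $\Pc$-invariant state $\omega$ on $\Af(\M_0)$ whose GNS
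representation $(\Hc,\pi,\Omega)$ is separable, with $\dim\Hc>1$, and has the
following properties, where $\R(\cdot)=\pi(\Af^\kin(\M_0;\cdot))''$.
\begin{enumerate}
\item[(a)] The representation $U$ of $\Pc$ is continuous and obeys the
spectrum condition, and $\Omega$ spans the translation invariant vectors.
\item[(b)] If double cones $O_i$ cover a double cone or a wedge, its algebra is
contained in $\bigvee_i\R(O_i)$. The vector $\Omega$ is cyclic for
$\bigcup_O\R(O)$.
\item[(c)] The vector $\Omega$ is separating for each $\R(W)$.
\end{enumerate}
\end{axiom}

We write $\omega=\langle\Omega,\cdot\,\Omega\rangle$,
$\alpha_g=\mathrm{Ad}\,U(g)$ and $X(x)=\alpha_x(X)$. A vector $n$ \emph{points
into} $W$ if it lies in the translate of $W$ whose edge contains the origin.
The following standard facts do not depend on locality.
\begin{description}
\item[P1] If $\langle\xi,U(x)\eta\rangle$ vanishes on a nonempty open set of
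translations, it vanishes identically. Hence $\Omega$ is cyclic for every
$\R(O)$.
\item[P2] In any continuous unitary representation of $\Pc$, and for spacelike
$n$, the translations by $tn$ converge weakly as $t\to\infty$ to the projection
onto the translation invariant vectors. Indeed, their generator has absolutely
continuous spectrum on the orthogonal complement (cf.\ \cite{Maison}).
\item[P3] A bounded net in $\R(W)$ converges strongly, or weakly, as soon as it
does so on $\Omega$. In particular, $X(tn)\to\omega(X)1$ weakly if
$X\in\R(W)$ and $n$ points into $W$.
\end{description}

Local covariance allows us to compare states at different separations without
knowing how the two algebras involved are related. Let $\mathscr C$ be the
$C^*$-subalgebra of $\Af(\M_0|_W\sqcup\M_0|_O)$ generated by the kinematic
algebras of the two components. When $O+x\subset W'$, there is a morphism
$\psi_x$ from this disconnected spacetime to $\M_0$, which is the identity on
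$W$ and translation by $x$ on $O$. It gives a state
$\omega_x=\omega\circ\Af(\psi_x)|_{\mathscr C}$. We say that $x\to\infty$ in
$W'$ if $x$ eventually lies in every translate of $W'$.

\begin{axiom}[Uniform clustering]\label{ax:cl}
For all $W$ and $O$, the states $\omega_x$ converge in norm as $x\to\infty$ in
$W'$.
\end{axiom}

Nothing is assumed about the limit, or about the rate of convergence.

For a graded local theory, this axiom follows from the split property at large
distances, and hence from nuclearity \cite{BW}. To see this, fix $x_0$ so large
that $\omega_{x_0}$ is normal on the graded von Neumann tensor product of
$\R(W)$ and $\R(O)$. Then $\|\omega_x-\omega\otimes\omega\|$ is the norm of the
restriction of $\omega_{x_0}-\omega\otimes\omega$ to the product of
$\R(W+x_0-x)$ and $\R(O)$. These algebras decrease to $\CC\otimes\R(O)$, where
the functional vanishes, so the norms tend to zero.

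The same estimate survives tensoring with a state on a fixed algebra. For
instance, take two mutually anticommuting free Majorana fields, and form
\begin{equation}\label{eq:example}
\psi_1\otimes\sigma_1,\qquad\psi_2\otimes\sigma_3,
\end{equation}
with the normalized trace as the state on the Pauli matrices. These fields
generate the ungraded tensor product of two Majorana theories. It obeys both
axioms, although its two Fermi fields commute with each other. We shall see
that this is essentially the only way in which normal commutation relations can
fail. Jost's model, on the other hand, has properties (a)--(c) \cite{BS}, so
some hypothesis like Axiom~\ref{ax:cl} is indispensable. Both axioms are assumed
from now on.

\section{A clustering argument}

Put $\B(O)=\bigcap_{W\supset O}\R(W)\supset\R(O)$ and $\B=\bigcup_O\B(O)$. It
is useful to treat all separations at once. Let $\Q(W,O)$ be the von Neumann
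subalgebra of $\prod_{x\in\RR^4}B(\Hc)$ generated by the constant families
$(X)_x$, $X\in\R(W)$, and the families $(b(x))_x$, $b\in\R(O)$. For
$Z=(Z_x)\in\Q(W,O)$, each $Z_x$ belongs to $\R(W)\vee\R(O+x)$, and hence to the
algebra of some translate of $W$. Kaplansky's density theorem gives
\[
|\omega(Z_x)-\omega(Z_y)|\le\|Z\|\,\|\omega_x-\omega_y\|
\]
whenever the right-hand side is defined. So Axiom~\ref{ax:cl} implies that
\[
\omega_\infty(Z)=\lim_{x\to\infty\text{ in }W'}\omega(Z_x)
\]
is a \emph{normal} state on $\Q(W,O)$. This is the only use of the axiom.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item[(i)] For $Z\in\Q(W,O)$, the weak limit $Z_\infty$ of $Z_x$ as
$x\to\infty$ in $W'$ exists, and $Z\mapsto Z_\infty$ is normal.
\item[(ii)] Suppose that $Z\in\Q(W,O)$ for every $W\supset O_1$. Then the weak
limit of $Z_{y+tn}$ as $t\to\infty$ is the same for all $y$ and all spacelike
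$n$, and belongs to $\B(O_1)$.
\item[(iii)] There is a translate $W_1$ of $W'$, depending only on $W$ and $O$,
such that $\omega_\infty(Z^*Z)=0$ implies $Z_x=0$ for all $x\in W_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $X_i\in\R(W)$ we have
$\langle X_1\Omega,Z_xX_2\Omega\rangle\to\omega_\infty(X_1^*ZX_2)$.

(ii) By (i), the limit is independent of $y$, and of $n$ so long as $n$ points
into a given $W'$ with $W\supset O_1$. It is therefore locally constant on the
connected set of spacelike vectors. Taking $n$ to point into $W$ shows that it
lies in $\R(W)$.

(iii) We adapt an argument of Buchholz \cite{Buchholz}. Choose a translate
$\hat W$ of $W$ and a double cone $\hat O$ that contain $W+y$ and $O+y$,
respectively, for all small $y$. Let $s$ be the support projection of
$\omega_\infty$ in $\Q(\hat W,\hat O)$. Since $\omega(s_x)\to1$, we have
$s_x\Omega\ne0$ on some translate $W_1$ of $W'$. If $\omega_\infty(Z^*Z)=0$,
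the same holds for $(\alpha_y(Z_x))_x\in\Q(\hat W,\hat O)$. Thus
$Z_xU(-y)s_x=0$ for small $y$, and by P1 for all $y$. By P2,
$|Z_x\Omega\rangle\langle s_x\Omega|=0$. For $x\in W_1$ this gives
$Z_x\Omega=0$, and so $Z_x=0$.
\end{proof}

Part (iii) turns asymptotic identities into exact ones. We use it to study the
operators that respect Einstein causality, which we call \emph{observables}:
\[
\C(W)=\R(W)\cap\R(W')',\qquad \C(O)=\bigcap_{W\supset O}\C(W),\qquad
\C=\bigcup_O\C(O).
\]
Spacelike separated double cones lie in opposite wedges, so for such a pair
$\C(O_1)$ commutes with $\B(O_2)$.

\begin{thm}\label{thm:E}
There is a projection $e$ commuting with $U$, and for each wedge a faithful
normal conditional expectation $E:\R(W)\to\C(W)$, such that
$\omega\circ E=\omega$ and $E(X)\Omega=eX\Omega$. These expectations define a
single map $E:\B\to\C$, with $E(\B(O))=\C(O)$. If $Z\in\Q(W,O)$, then
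$(E(Z_x))_x\in\Q(W,O)$.
\end{thm}

\begin{proof}
Let $w$ be a unitary in some $\R(O)$. For $X\in\R(W)$, define $T_w(X)$ as the
weak limit of $w(x)^*Xw(x)$ as $x\to\infty$ in $W'$. This is a normal unital
completely positive map. By Lemma~\ref{lem:Q}(ii), its action on $\B(O_1)$ does
not depend on $W\supset O_1$, and preserves $\B(O_1)$. By normality it
preserves $\R(W)$. If $n$ points into $W$, then P3 gives
\[
\omega(T_w(X))=\lim_{t\to\infty}\langle w\Omega,X(tn)w\Omega\rangle=\omega(X).
\]
By the Schwarz inequality, $V_wa\Omega=T_w(a)\Omega$ ($a\in\B$) defines a
contraction, and this formula extends to every $\R(W)$. Let $e$ project onto
the common fixed vectors of the $V_w$. It commutes with $U$, because
$U(g)V_wU(g)^*=V_{\alpha_g(w)}$.

Choose unitaries $w_l$ such that the $V_{w_l}$ are weakly dense among the
$V_w$, and put $T=\sum_{l\ge1}2^{-l}T_{w_l}$. By strict convexity, the fixed
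space of $\sum_l2^{-l}V_{w_l}$ is $e\Hc$. By the mean ergodic theorem and P3,
the Ces\`aro means of $T^l(X)$ converge strongly to an operator $E(X)\in\R(W)$
with $E(X)\Omega=eX\Omega$. The map $E$ is completely positive and idempotent.
It preserves $\omega$, so it is normal and faithful. Its range consists of the
common fixed points of the $T_w$, and its action on $\B(O_1)$ is independent of
$W\supset O_1$.

We identify the range. Elements of $\C(W)$ are clearly fixed. Conversely,
suppose $X=E(X)$, and let $Z_x=[X,w(x)]$. Then
\[
\omega_\infty(Z^*Z)=\omega\big(T_w(X^*X)-T_w(X^*)X-X^*T_w(X)+X^*X\big)=0.
\]
Take coordinates with $W'=\{x^1>|x^0|\}$. By Lemma~\ref{lem:Q}(iii) and
additivity, there is a $d>0$ such that the whole range of $E$ commutes with
$\R(W'+(0,d,0,0))$. The range is invariant under the boosts of $W$. So, for
$b\in\R(O)$ with $O\subset W'$,
\[
[X,b(x)]=0\quad\text{on}\quad D=\{x\in W':(x^1)^2-(x^0)^2>d^2\}.
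\]
If $\xi,\eta$ have bounded energy-momentum, the functions
$\langle\xi,Xb(x)\eta\rangle$ and $\langle\xi,b(x)X\eta\rangle$ extend
holomorphically to opposite tubes over the light cone. By the double cone
theorem \cite{Borchers61}, two such functions that agree near a timelike segment
agree in the double cone spanned by it. The segments with endpoints
$(\pm t,\sqrt{t^2+2d^2},x^2,x^3)$ lie in $D$, and their double cones cover $W'$.
Thus $[X,b(x)]=0$ on $W'$, and by continuity at $x=0$. So the range of $E$ is
$\C(W)$, and $E$ is a conditional expectation.

For the last claim, first let $Z$ be a polynomial in the generators of
$\Q(W,O)$ whose constant factors lie in $\B$. If $n$ points into $W$, then
$(w(tn)^*Z_xw(tn))_x\in\Q(W,O)$ for large $t$. By Lemma~\ref{lem:Q}(ii), this
family converges $\sigma$-weakly to $(T_w(Z_x))_x$. By normality, $\Q(W,O)$ is
invariant under the componentwise action of each $T_w$. It is then invariant
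under that of $T$, and of $E$.
\end{proof}

\section{Charges}\label{sec:charges}

So far, nothing prevents $\C$ from consisting of multiples of the identity. We
now show that, on the contrary, the whole theory is generated from $\C$ by
charges of finite statistics. Note that $e$ commutes with $\C$ and
$eae=E(a)e$, so that
\[
\|a\|_E:=\|ae\|=\|E(a^*a)\|^{1/2}\qquad(a\in\B).
\]

Fix a double cone $O_0$. For $b$ in the unit ball of $\R(O_0)$ and $a\in\B$,
Theorem~\ref{thm:E} and Lemma~\ref{lem:Q}(ii) allow us to define
\[
L_b(a)=\text{w-}\!\lim_{t\to\infty}b(tn)E(b(tn)^*a)\qquad(n\text{ spacelike}).
\]
The map $L_b$ preserves each $\B(O)$, commutes with translations, and obeys
$\|L_b(a)\|\le\|a\|_E$. It is a $\C$-bimodule map, since every element of $\C$
eventually commutes with $b(tn)$. Moreover $L_b(a)e=\Lambda_bae$, where
$\Lambda_b$ is the weak limit of $b(tn)eb(tn)^*$, so that $0\le\Lambda_b\le1$.
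Choose such operators $b_l$ with $\{b_l\Omega\}$ total in $\Hc$, and put
\[
L=\sum_{l\ge1}2^{-l}L_{b_l},\qquad\Lambda=\sum_{l\ge1}2^{-l}\Lambda_{b_l}.
\]

\begin{lemma}\label{lem:inj}
The operator $\Lambda$ is injective.
\end{lemma}

\begin{proof}
Let $q$ project onto its kernel. Take $a\in\B(O)$, $W\supset O$ and $b=b_l$.
The operators $a_r=(\id-L)^r(a)\in\B(O)$ obey $\|a_r\|_E\le\|a\|$ and
$a_r\Omega\to qa\Omega$. Hence the families $Y^r=(E(b(x)^*a_r))_x$ form a
bounded sequence in $\Q(W,O_0)$, with
\[
\omega_\infty(Y^{r*}Y^r)=\langle a_r\Omega,\Lambda_ba_r\Omega\rangle
\longrightarrow\langle qa\Omega,\Lambda_bqa\Omega\rangle=0.
\]
Let $Y$ be a $\sigma$-weak limit point. As $\omega_\infty$ is normal,
$\omega_\infty(Y^*Y)=0$. By Lemma~\ref{lem:Q}(iii),
$\omega(Y_x)=\langle U(x)b\Omega,qa\Omega\rangle$ vanishes on an open set, and
by P1 at $x=0$. Since $a$ and $l$ were arbitrary, $q=0$.
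\end{proof}

In particular, $\C(O)\ne\CC1$. Otherwise $e$ would project onto $\CC\Omega$,
and by P2 the operator $\Lambda$ would be a multiple of $e$.

Let $f_m$ be the spectral projection of $\Lambda$ for $[1/m,1]$, so that
$f_m\uparrow1$. We consider only those $m$ with $f_m\ne0$. Choose polynomials
$p_r$, bounded by $2m$ on $[0,1]$, that converge pointwise there to
$t^{-1}\chi_{[1/m,1]}(t)$. For $a\in\B(O)$, the operators $Lp_r(L)(a)$ have norm
at most $2m\|a\|_E$. By P3 they converge strongly to some $P_m(a)\in\B(O)$, and
\begin{equation}\label{eq:P}
P_m(a)e=f_mae,\qquad\|P_m(a)\|\le2m\|a\|_E.
\end{equation}
Each $P_m$ is an idempotent $\C$-bimodule map commuting with translations.

On $e\Hc$, the algebras $\C(O)$ act faithfully and form a local net with the
spectrum condition, a unique vacuum and the Reeh--Schlieder property. A theorem
of Borchers \cite{Borchers67} therefore applies: if $\overline{O_1}\subset O$,
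every nonzero projection of $\C(O_1)$ is equivalent to $1$ in $\C(O)$. As
$\C(O_1)\ne\CC1$, it follows that $\C(O)$ is properly infinite.

\begin{lemma}\label{lem:v}
For every $m$ and $O$ there is a $v\in\B(O)$ with $E(v^*v)=1$ and $vev^*=f_m$.
\end{lemma}

\begin{proof}
By \eqref{eq:P} and P3, a sequence in $P_m\B(O)$ that is $\|\cdot\|_E$-bounded
and converges on $\Omega$ converges strongly in $P_m\B(O)$. This applies to
every double cone and justifies the limits below.

Let $\overline{O_1}\subset O$. Choose a maximal family $a_i\in P_m\B(O_1)$ such
that $E(a_i^*a_l)=\delta_{il}q_i$ for nonzero projections $q_i$. The $a_ie$ are
partial isometries with orthogonal ranges in $f_m\Hc$, so the family is
countable. For $a\in P_m\B(O_1)$, the remainder $z=a-\sum_ia_iE(a_i^*a)$
vanishes, since otherwise
$\lim_{\epsilon\downarrow0}z(E(z^*z)+\epsilon)^{-1/2}$ would enlarge the family.
As $P_m\B(O_1)\Omega$ is dense in $f_m\Hc$, we obtain $\sum_ia_iea_i^*=f_m$.

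By Borchers' theorem there are partial isometries $s_i\in\C(O)$ with
$s_is_l^*=\delta_{il}q_i$ and $\sum_is_i^*s_i=1$. Take $v=\sum_ia_is_i$.
\end{proof}

We say that such a $v$ has \emph{level} $m$. Evaluation on $\Omega$ shows that
$P_m(a)=vE(v^*a)$ for $a\in\B$. Hence
\[
cv=v\rho_v(c)\quad(c\in\C),\qquad\text{where }\rho_v(c)=E(v^*cv).
\]
It follows that $\rho_v$ is a unital $*$-endomorphism of $\C$. It is trivial on
the observables spacelike to $O$, and preserves those of any double cone or
wedge containing $O$. A finite product of endomorphisms $\rho_v$, with all
$v\in\B(O)$, will be called a \emph{word over $O$}. The empty word is the
identity $\iota$. For unital endomorphisms $\rho,\sigma$ of $\C$, put
\begin{align*}
(\rho,\sigma)&=\{t\in\C:t\rho(c)=\sigma(c)t\ \text{for all }c\in\C\},\\
K_\rho&=\{\chi\in\B:\chi c=\rho(c)\chi\ \text{for all }c\in\C\}.
\end{align*}
Thus $v^*\in K_{\rho_v}$. Let $\mathsf S$ be the tensor category of subobjects of
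finite direct sums of words, with these intertwiners as morphisms. Subobjects
and direct sums exist by Borchers' theorem.

\begin{thm}\label{thm:cat}
We have $K_\iota=\CC1$. The category $\mathsf S$ has conjugates and a unitary
permutation symmetry $\varepsilon$, with $\varepsilon(\rho,\sigma)=1$ for words
over spacelike separated double cones.
\end{thm}

\begin{proof}
\emph{Irreducibility.} The centre of $\C$ is trivial. Indeed, for central
$z=z^*$ the function $\langle z\Omega,U(x)z\Omega\rangle$ is real, so $z\Omega$
is invariant by the spectrum condition.

Now let $a_0\in K_\iota$ with $\omega(a_0)=0$, and put $a=P_m(a_0)\in K_\iota$.
Since $f_m$ commutes with translations, $U(tn)a\Omega\to0$ weakly for spacelike
$n$. With $v$ of level $m$, write $a(tn)=vc_t$, where $c_t\in\C$. Then
$c_s^*c_t=E(a(sn)^*a(tn))$ is central, so
\[
c_s^*c_t=\langle U(sn)a\Omega,U(tn)a\Omega\rangle1.
\]
Thus $U(tn)a\Omega\otimes\eta\mapsto c_t\eta$ extends to an isometry $V$, and
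$c_t^*=(\langle U(tn)a\Omega|\otimes1)V^*$ tends strongly to zero. It follows
that $\|a^*\Omega\|=\|c_t^*v^*\Omega\|\to0$. So $P_m(a_0)=0$ for all $m$, and
$a_0=0$.

\emph{Conjugates.} It suffices to treat $\rho=\rho_v$. Let $v'$ have level $m$,
and put $\sigma=\rho_{v'}$ and
\[
R=E(v'^*v^*)\in(\iota,\sigma\rho),\qquad\bar R=E(v^*v'^*)\in(\iota,\rho\sigma).
\]
Then
\[
\bar R^*\rho(R)=E(v'v\rho(R))=E(v'Rv)=E(P_m(v^*)v).
\]
The difference $z=v^*-P_m(v^*)$ lies in $K_\rho$, so $z^*z$ is a scalar and
$\|z\|=\|z\Omega\|\to0$ as $m\to\infty$. For large $m$, therefore,
$\bar R^*\rho(R)$ is invertible in $(\rho,\rho)$. Multiplying $\bar R$ on the
left by the adjoint of the inverse, we arrange that
\begin{equation}\label{eq:conj}
\bar R^*\rho(R)=1.
\end{equation}
Then $\sigma(\bar R^*)R$ is an idempotent in $(\sigma,\sigma)$, and its image is
a subobject of $\sigma$ conjugate to $\rho$.

\emph{Symmetry.} The construction of \cite{DHR1} uses Haag duality to localize
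intertwiners. Here we have explicit ones instead. If $v\in\B(O_1)$ and
$v'\in\B(O_2)$ have the same level, then $u=E(v'^*v)$ obeys $v=v'u$ and is a
unitary in $(\rho_v,\rho_{v'})$. It lies in the observable algebra of every
double cone or wedge containing $O_1\cup O_2$. Taking products
$u\times u'=u\rho(u')$, we can transport any word to any double cone, with the
same localization of the transporter. A composite of such transporters is again
one.

Words $\rho,\sigma$ over double cones in opposite wedges commute. Indeed, given
$c$, transport each within its wedge until it is spacelike to $c$. Each
transporter $u_1,u_2$ is fixed by the other word, and they commute, so both
products send $c$ to $u_1^*u_2^*cu_2u_1$. For arbitrary words define
\[
\varepsilon(\rho,\sigma)=(u'\times u)^*(u\times u'),
\]
where $u,u'$ transport $\rho,\sigma$ to spacelike separated double cones. This
is unchanged if one destination is moved within a double cone spacelike to the
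other. Such moves connect all spacelike pairs, so $\varepsilon$ is independent
of the choices, and $\varepsilon(\sigma,\rho)=\varepsilon(\rho,\sigma)^*$.
Multiplicativity and naturality in $\rho$ follow from the formula
$\varepsilon(\rho,\sigma)=u'^*\rho(u')$, on choosing the destination of $\sigma$
spacelike to all the words and intertwiners concerned. Being natural,
$\varepsilon$ extends to sums and subobjects.
\end{proof}

Since $\mathsf S$ has conjugates and $(\iota,\iota)=\CC1$, its intertwiner
spaces are finite-dimensional and its objects are finite direct sums of
irreducibles \cite{LRo}.

\section{Klein factors}

A net has \emph{normal commutation relations} with respect to a grading if, at
spacelike separation, odd operators anticommute with each other and even
operators commute with everything. We can now determine the commutation
relations of $\R$ completely.

\begin{thm}\label{thm:main}
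Under Axioms~\ref{ax:vac} and~\ref{ax:cl}, there exist
\begin{itemize}
\item a compact group $G$ and a central element $k\in G$ with $k^2=1$;
\item a von Neumann algebra $\N$ with an ergodic action of $G$ and an invariant
faithful normal tracial state $\tau$;
\item a net $\F$ on a Hilbert space $\Hc_\F$, covariant under a positive energy
representation $U_\F$ of $\Pc$, with a unique vacuum $\Omega_\F$ that is cyclic
for spacelike cones. The group $G$ acts on $\F$ by unbroken internal
symmetries, and $\F$ has normal commutation relations with respect to $k$;
\end{itemize}
and an identification $\Hc=(\Hc_\F\otimes L^2(\N,\tau))^G$, under which
$\Omega=\Omega_\F\otimes1$, $U=U_\F\otimes1$ and
\begin{equation}\label{eq:main}
\R(W)=(\F(W)\vt\N)^G,\qquad\R(O)\subset(\F(O)\vt\N)^G.
\end{equation}
The algebras on the right act faithfully on $\Hc$ by restriction. Furthermore,
$\C(W)=\F(W)^G\otimes1$ and $E=\id\otimes\tau$.
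\end{thm}

\begin{proof}
\emph{1. The group.} By the Doplicher--Roberts theorem \cite{DR}, the symmetric
category $\mathsf S$ is equivalent to the category of finite-dimensional unitary
representations of a compact group $G$, graded by a central $k$ with $k^2=1$.
Let $\F_0\supset\C$ be the associated algebraic crossed product (see
\cite{DR} and \cite[\S10]{HM}; its construction uses only the category of
endomorphisms). This is a $*$-algebra with a $G$-action fixing $\C$, and has
the following properties. For each $\rho\in\mathsf S$ it contains a
finite-dimensional $G$-invariant Hilbert space $H_\rho$ of multiples of
isometries, with support $1$, such that $\psi c=\rho(c)\psi$ for
$\psi\in H_\rho$. One has $H_{\rho\sigma}=H_\rho H_\sigma$, and
$\rho\mapsto H_\rho$ is the equivalence just mentioned, with intertwiners acting
by left multiplication. As a vector space,
$\F_0=\bigoplus_\sigma\C\odot H_\sigma$, where $\sigma$ runs over the classes of
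irreducibles and $\odot$ is the algebraic tensor product. The mean over $G$ is a
positive map onto $\C$. Finally,
\begin{equation}\label{eq:eps}
\varepsilon(\rho,\sigma)\psi\psi'=\pm\psi'\psi\qquad
(\psi\in H_\rho,\ \psi'\in H_\sigma\text{ homogeneous}),
\end{equation}
with the minus sign exactly when both are odd.

Represent $\F_0$ on the GNS space $\Hc_\F$ of the $G$-invariant extension
$\omega_\F$ of $\omega|_\C$. It acts by bounded operators, being generated by
isometries.

\emph{2. The algebra $\N$.} As $K_\iota=\CC1$, each $K_\rho$ has the inner
product $\chi^*\chi'$. Intertwiners act on these spaces by left multiplication,
and the product gives natural, associative isometries
$K_\rho\otimes K_\sigma\to K_{\rho\sigma}$. The adjoint of left multiplication
by $\chi$ is left multiplication by $\chi^*$, which commutes with right
multiplications. These are the axioms of a weak unitary tensor functor
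\cite[\S2]{Neshveyev}. By \cite{PR,Neshveyev}, every such functor into Hilbert
spaces is the spectral functor of an ergodic action. That is, there is an
ergodic action of $G$ on a $C^*$-algebra, with natural unitaries
\[
j:K_\rho\to(H_\rho\otimes\N)^G,\qquad j(\chi\chi')=j(\chi)j(\chi').
\]
Here $\N$ is the weak closure of that algebra in the GNS representation of its
invariant state $\tau$. By \cite{HLS}, $\tau$ is a trace and the spectral
subspaces are finite-dimensional. (The theorem is applied to the completions of
the $K_\rho$, which are thereby seen to be finite-dimensional.)

Let $\B_0$ be the span of the spaces $\C K_\rho$. It contains every $P_m\B$, as
$P_m\B=v\C$ and $\B_0$ is a $*$-algebra. To check the last point, note that
\eqref{eq:conj} gives
\begin{equation}\label{eq:star}
\chi^*=R^*\bar\chi,\qquad\bar\chi=\chi^*\bar R\in K_\sigma\qquad(\chi\in K_\rho).
\end{equation}
This holds for any $\rho$ with $\sigma=\bar\rho$, and shows that
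$K_\rho^*\C=\C K_{\bar\rho}$. For irreducible $\sigma,\sigma'$, the form
$E(\chi\chi'^*)$ on $K_\sigma\times K_{\sigma'}$ vanishes if they are
inequivalent, and is scalar and positive definite if they are equal. Hence
$\B_0=\bigoplus_\sigma\C\odot K_\sigma$, and $j(c\chi)=(c\otimes1)j(\chi)$
defines an algebra isomorphism
\[
j:\B_0\to(\F_0\odot\N)^G.
\]
It preserves adjoints, because \eqref{eq:star} holds on both sides and
$\bar\chi$ is characterized by $\bar\chi^*\chi'=\bar R^*\chi\chi'$ for
$\chi'\in K_\sigma$. Both $E$ and $\id\otimes\tau$ annihilate the summands with
$\sigma\not\cong\iota$, so $j$ intertwines them. Consequently
$a\Omega\mapsto j(a)(\Omega_\F\otimes1)$ extends to a unitary from $\Hc$ onto
$(\Hc_\F\otimes L^2(\N,\tau))^G$.

\emph{3. Covariance.} We use the fact that every homomorphism from $\Pc$ to a
compact group, continuous or not, is trivial. This holds for
$\mathrm{SL}(2,\RR)$ \cite{vNW}, which generates $\Pc$ as a normal subgroup.

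Write ${}^g\sigma=\alpha_g\sigma\alpha_g^{-1}$. Suppose $\sigma$ is irreducible
and $0\ne\chi\in K_\sigma$. Then
$E(\alpha_g(\chi)\chi^*)\in(\sigma,{}^g\sigma)$ is nonzero for $g$ near the
identity. As $\Pc$ is connected, $(\sigma,{}^g\sigma)$ contains a unitary $u$
for every $g$. The maps $\chi\mapsto u^*\alpha_g(\chi)$ form a projective
unitary representation on $K_\sigma$, which must be trivial. We may thus choose
$u$ so that $\alpha_g(\chi)=u\chi$ on $K_\sigma$.

Every irreducible summand $\sigma$ of $\rho_v$ has $K_\sigma\ne0$, since
$E(v^*v)=1$. Decomposing $v^*$ accordingly, we find
$\alpha_g(v^*)=u_{\rho_v}(g)v^*$ for a unitary in $(\rho_v,{}^g\rho_v)$, and
necessarily $u_{\rho_v}(g)=E(\alpha_g(v^*)v)$. For words put
$u_{\rho\sigma}=u_\rho\times u_\sigma$. These unitaries are strongly continuous
in $g$ and obey $u_\rho(gh)=\alpha_g(u_\rho(h))u_\rho(g)$. They give isometric
representations of $\Pc$ on the finite-dimensional spaces $(\rho,\sigma)$ and
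$K_\rho$, which are again trivial. That is,
\begin{equation}\label{eq:cov}
t=u_\sigma(g)^*\alpha_g(t)u_\rho(g),\qquad\chi=u_\rho(g)^*\alpha_g(\chi)
\qquad(t\in(\rho,\sigma),\ \chi\in K_\rho).
\end{equation}
Suppose $\rho,\sigma$ are words over $O$. Taking $g$ to be a translation far
into any $W\supset O$, we deduce that
\begin{equation}\label{eq:loc}
(\rho,\sigma)\subset\C(O),\qquad K_\rho\subset\B(O).
\end{equation}

By \eqref{eq:cov}, the rule $\alpha_g(c\psi)=\alpha_g(c)u_\rho(g)\psi$ respects
the relations of $\F_0$. It defines an action of $\Pc$ that commutes with $G$,
preserves $\omega_\F$, and obeys $j\circ\alpha_g=(\alpha_g\otimes\id)\circ j$.
Let $U_\F$ implement it. For $\psi\in H_\rho$, the bounded map
$c\Omega\mapsto\psi^*c\Omega_\F$ intertwines the representation
$U_\rho(g)=u_\rho(g)^*U(g)$ on $e\Hc$ with $U_\F$. The ranges of these maps are
total, so $U_\F$ is continuous.

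\emph{4. The net $\F$.} Let $\F_0(W)$ be the span of the spaces $\C(O)H_\rho$,
where $\overline O\subset W$ and $\rho$ is a word over $O$. Define $\B_0(W)$ in
the same way with $K_\rho$. By \eqref{eq:loc}, and the analogue of
\eqref{eq:star} for $H_{\rho_v}$ with $v'\in\B(O)$, the space $\F_0(W)$ is a
$*$-algebra. Averaging over $G$ shows that
$j(\B_0(W))=(\F_0(W)\odot\N)^G$, and $\B_0(W)\subset\R(W)$ by \eqref{eq:loc}.
Put
\[
\F(W)=\F_0(W)'',\qquad\F(O)=\bigcap_{W\supset O}\F(W).
\]
This net is covariant, and each element of $\F_0$ lies in some $\F(O)$. It has
normal commutation relations by \eqref{eq:eps} and Theorem~\ref{thm:cat}.

To see that the vacuum is unique, let $\rho$ be a word over $O$ and let
$c\in\C(O)$. If $n$ points into $W\supset O$, the operators
$u_\rho(tn)^*c(tn)$, $t\ge0$, lie in $\C(W)$ and send $\Omega$ to
$U_\rho(tn)c\Omega$. By P2 and P3 they have a weak limit $z$, and $z\Omega$ is
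the $U_\rho$-translation invariant part of $c\Omega$. So $z$ is locally
constant in $n$, hence constant, and $z\in\C(O)$. Since $c(tn)$ eventually
commutes with any given observable, $z\in(\iota,\rho)\subset H_\rho$. The
invariant part of $\psi^*c\Omega_\F$ is therefore
$\psi^*z\Omega_\F\in\CC\Omega_\F$.

The spectrum condition follows by the method of \cite{DHR2}. Let $p,q$ lie in
the energy-momentum spectra of two conjugate $G$-isotypic subspaces. Smearing
elements of $\F_0$ gives conjugate irreducible multiplets $\phi_i,\phi_i'$, with
momentum transfers arbitrarily near $p,q$, that do not annihilate $\Omega_\F$.
The vector $\sum_i\phi_i(tn)\phi_i'\Omega_\F$ lies in
$\overline{\C\Omega_\F}$. By graded locality, P2 and Schur orthogonality, its
squared norm tends to
$\sum_{i,l}\omega_\F(\phi_i^*\phi_l)\omega_\F(\phi_i'^*\phi_l')>0$. Hence $p+q$
lies in the closed forward cone. Each isotypic spectrum is thus bounded below in
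energy. Being Lorentz invariant, it lies in that cone.

Every element of $\F_0$ is moved into a given spacelike cone by an open set of
translations. So $\Omega_\F$ is cyclic for such cones, and is separating for
regions spacelike to them.

\emph{5. Density.} We claim that $\B_0(W)''=\R(W)$. Let $S$ be a finite set of
classes of irreducibles, closed under conjugation. By \eqref{eq:loc} and
Borchers' theorem we can choose representatives $\sigma$ with
$K_\sigma\subset\B_0(W)$. Take bases of these spaces, forming together a finite
family $\chi_i$ with $E(\chi_i\chi_l^*)=\delta_{il}1$. For $a\in\B$ put
\[
P_S(a)=\sum_i\chi_i^*E(\chi_ia),\qquad
P_S^\sharp(a)=P_S(a^*)^*=\sum_iE(a\chi_i^*)\chi_i.
\]
The map $a\Omega\mapsto P_S(a)\Omega$ is the orthogonal projection onto the
closed span of the $K_\sigma^*\C\Omega$, $\sigma\in S$. These projections
increase to $1$, and commute with translations by Step~3. On $\B_0$, the map
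$P_S$ selects the summands labelled by $S$, so it agrees there with
$P_S^\sharp$.

On any sufficiently large wedge algebra,
$\varphi_i(X)=\omega(\chi_i^*E(\chi_iX\chi_i^*)\chi_i)$ is a normal positive
functional. For $n$ pointing into this wedge, the Schwarz inequality and P3 give
\[
\|P_S^\sharp(a)\Omega\|=\|P_S^\sharp(a(tn))\Omega\|
\le\sum_i\varphi_i\big((a^*a)(tn)\big)^{1/2}
\longrightarrow\|a\Omega\|\sum_i\varphi_i(1)^{1/2}.
\]
As $\B_0\Omega$ is dense, $P_S=P_S^\sharp$ on all of $\B$.

Now let $a=a^*\in\R(O)$, with $\overline O\subset W$. The $P_S(a)$ are
self-adjoint elements of $\B_0(W)$ with $P_S(a)\Omega\to a\Omega$, so
$\omega([a,X])=0$ for every $X\in\B_0(W)'$. Replace $X$ by $X_1^*XX_2$, with
$X_i\in\R(W)'$. Since $\R(W)'\Omega$ is dense, $[a,X]=0$, which proves the
claim.

\emph{6. Conclusion.} Restriction to $\Hc$ is a normal representation of
$(\F(W)\vt\N)^G$, and is faithful because $\Omega_\F\otimes1$ is separating. The
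subalgebra $j(\B_0(W))$ is $\sigma$-weakly dense, so the image is $\R(W)$ by
Step~5. Let $j_W$ be the inverse isomorphism. The statements about $E$ and
$\C(W)$ follow by normality.

Finally, let $a\in\R(O)$ and $W_1,W_2\supset O$. If some vector points into both
$W_1'$ and $W_2'$, then $W_1'\cap W_2'$ contains a spacelike cone. The vector
$\Omega_\F\otimes1$ is then separating for $(\F(W_1)\vee\F(W_2))\vt\N$, so
$j_{W_1}(a)=j_{W_2}(a)$. Chains of such pairs connect all wedges containing $O$.
Thus $j(a):=j_W(a)$ is independent of $W$, and lies in
$\bigcap_{W\supset O}(\F(W)\vt\N)=\F(O)\vt\N$.
\end{proof}

The algebra $\N$ does not depend on position and carries no energy-momentum. It
is the sole source of abnormal commutation relations, and the observables do
not involve it. In the example \eqref{eq:example}, one has
$G=\mathbb Z_2\times\mathbb Z_2$ and $\N=M_2(\CC)$.

\section{Spin and statistics in curved spacetimes}

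The Bose--Fermi alternative is now established, with grading operator
$\Gamma=(k\otimes1)|_\Hc$. Because $\tau$ is a trace, \eqref{eq:main} gives
\begin{equation}\label{eq:weak}
\langle a^*\Omega,b\Omega\rangle=\langle b^*\Omega,\Gamma a\Omega\rangle
\qquad(a\in\R(W),\ b\in\R(W')).
\end{equation}
This makes the classical methods available for the identification of $\Gamma$.
Either of their usual hypotheses suffices:
\begin{description}
\item[U] (Unruh effect) The modular unitaries of $(\R(W),\Omega)$ are
$\Delta^{it}=U(\lambda_W(-2\pi t))$, where $\lambda_W$ is the boost group of $W$.
\item[W] There is a $*$-closed family of finite-component fields on $\Hc$,
obeying the Wightman axioms for $U$ and $\Omega$ (including cyclicity) with the
exception of local commutativity. The closure of each $\Phi(f)$ is affiliated
with $\R(O)$ when $\mathrm{supp}\,f\subset O$.
\end{description}

\begin{thm}\label{thm:spin}
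If {\rm U} or {\rm W} holds, then $\Gamma=U(-1)$ and $k$ acts on $\Hc_\F$ as
$U_\F(-1)$.
\end{thm}

\begin{proof}
Write $j(v^*)=\sum_i\psi_i\otimes n_i$, with $\psi_i$ an orthonormal basis of
$H_{\rho_v}$. From $E(v^*v)=1$ we get $\tau(n_in_l^*)=\delta_{il}$. So $\F(W)$
is generated by the slices $(\id\otimes\varphi)(j_W(a))$, where $a\in\R(W)$ and
$\varphi\in\N_*$. In particular, the two conclusions are equivalent.

Assume U, and let $\sigma_t$ be the modular group of $(\F(W),\Omega_\F)$. As
$\tau$ is a trace, $\sigma_t\otimes\id$ restricts to the modular group of the
fixed point algebra $\R(W)$. Taking slices, we find that $\sigma_t$ is
implemented by $U_\F(\lambda_W(-2\pi t))$. Guido and Longo \cite[\S2]{GL} prove
that the grading of a net equals its $2\pi$-rotation if it has normal
commutation relations, a vacuum cyclic for spacelike cones, and wedge modular
groups given by the boosts. All three properties have been verified for $\F$.

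Assume W, and put $\kappa=\Gamma U(-1)$ and $p=(1-\kappa)/2$. The involution
$\kappa$ commutes with $U$, fixes $\Omega$ and normalizes each $\R(W)$. Applying
\eqref{eq:weak} to $a-\kappa a\kappa$ gives
\[
\langle a^*\Omega,p\,b\Omega\rangle=-\langle b^*\Omega,p\,U(-1)a\Omega\rangle.
\]
By truncating polar decompositions, this extends to smeared fields. For an
irreducible field $\Phi$, the distributions $\omega(\Phi(x)p\,\Phi^*(y))$ and
$\omega(\Phi^*(y)p\,\Phi(x))$ are thus related at spacelike separation by the
wrong sign for the spin of $\Phi$. They are covariant, of positive type, and
obey the spectrum condition. Burgoyne's argument (\cite{Burgoyne},
\cite[proof of Theorem~4-10]{SW}) uses only these properties of the two-point
functions, and gives $p\,\Phi(f)\Omega=p\,\Phi(f)^*\Omega=0$.

Suppose that $\eta$ is in the domain of the fields and $\kappa\eta=\eta$. For
$f$ compactly supported in $W$ and $X\in\R(W)'$,
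\[
\langle X\Omega,\Phi(f)\eta\rangle=\langle X\Phi(f)^*\Omega,\eta\rangle.
\]
The right-hand side is unchanged by $X\mapsto\kappa X\kappa$, so $\kappa$ fixes
$\Phi(f)\eta$. By induction and cyclicity, $\kappa=1$.
\end{proof}

It remains to leave Minkowski space, which we do by the deformation argument of
\cite{Verch,Fewster}. We say that $A\in\Af(\M)$ has \emph{degree}
$s\in\{0,1\}$ if $\zeta(-1)_\M A=(-1)^sA$. Causally disjoint regions
$O_1,\dots,O_r$ of $\M$ are called \emph{admissible} if they are open and
causally convex, with finitely many components, each having Cauchy surfaces
diffeomorphic to $\RR^3$. In the terminology of \cite{Fewster}, $\zeta(-1)$
\emph{grades statistics} in $\M$ if $A_1A_2=(-1)^{s_1s_2}A_2A_1$ for all
admissible pairs and all $A_i\in\Af^\kin(\M;O_i)$ of degree $s_i$.

\begin{thm}\label{thm:curved}
Let $\Af$ obey Axioms~\ref{ax:vac} and~\ref{ax:cl}, with $\pi$ faithful, and
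suppose that {\rm U} or {\rm W} holds. Let $O_1,\dots,O_r$ be admissible regions
of any $\M\in\mathsf{FLoc}$. Let $D_1,\dots,D_r$ be spacelike separated double
cones of $\M_0$, contained in a double cone $D$. Then there is an injective
$*$-homomorphism
\[
J:\Af^\kin(\M;O_1\cup\dots\cup O_r)\to(\F(D)\vt\N)^G
\]
which maps $\Af^\kin(\M;O_i)$ into $(\F(D_i)\vt\N)^G$ and intertwines
$\zeta(-1)_\M$ with $\mathrm{Ad}(k\otimes1)$. In particular, for
$A_i\in\Af^\kin(\M;O_i)$ of degree $s_i$,
\[
[E(J(A_1)),J(A_2)]=0,\qquad E(J(A_1A_2))=(-1)^{s_1s_2}E(J(A_2A_1)).
\]
Moreover, $\zeta(-1)$ grades statistics in every spacetime if and only if $\N$
is commutative.
\end{thm}

\begin{proof}
Choose $\tilde O_i\subset D_i$ to be a union of spacelike separated double
cones, one for each component of $O_i$. By \cite[Prop.~2.4]{FV}, corresponding
components are linked by chains of Cauchy morphisms, passing through an
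interpolating spacetime that agrees with one in its past and with the other in
its future. The interpolating spacetime is contractible, so it has a global
oriented and time-oriented orthonormal coframe. Relative to this, the two given
coframes are maps into the restricted Lorentz group. Both are null-homotopic,
so they can be interpolated smoothly after the past and future regions have
been shrunk. The chains can therefore be taken in $\mathsf{FLoc}$.

Apply $\Af$ to the disjoint union of these chains. By the timeslice property,
we obtain an isomorphism
\[
\vartheta:\Af^\kin(\M;\textstyle\bigcup_iO_i)\to
\Af^\kin(\M_0;\textstyle\bigcup_i\tilde O_i).
\]
By functoriality it maps the algebra of $O_i$ onto that of $\tilde O_i$, and by
naturality it intertwines the actions of $\zeta(-1)$. Set
$J=j\circ\pi\circ\vartheta$. Its properties follow from
Theorems~\ref{thm:main} and~\ref{thm:spin}. The displayed relations hold because
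$E=\id\otimes\tau$ and $\tau$ is a trace.

If $\N$ is commutative, the algebras $\F(D_i)\vt\N$ have normal commutation
relations, so $\zeta(-1)$ grades statistics. Conversely, if it does so in
$\M_0$, the even part of $\R(W)$ is contained in $\C(W)$. For a nontrivial even
irreducible $\sigma$, we then have $K_\sigma=E(K_\sigma)=0$. So the even part of
$\N$ is $\CC1$, whence $\dim\N\le2$.
\end{proof}

The map $J$ may depend on the deformation chosen. The data $(G,k,\N)$ do not,
and are the same for all spacetimes.

\section{Summary and outlook}

We have removed the commutativity postulate from the spin--statistics theorem.
For a vacuum obeying Axiom~\ref{ax:vac}, uniform clustering implies Einstein
causality for a canonical net of observables, finite statistics for the charges
generated by the theory, and the Bose--Fermi alternative up to constant Klein
factors. No duality, mass gap, particle interpretation or pointlike field is
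needed for this part. With either of the usual hypotheses on spin, the grading
is the $2\pi$-rotation, and the conclusion extends to curved spacetimes. The
graded commutativity assumed in \cite{Fewster} is exactly the case in which the
Klein factors commute.

Some questions remain. Like those of \cite{Verch,Fewster}, our argument needs a
Minkowski vacuum, and it would be desirable to replace the limit of large
separations by a condition at short distances within a single spacetime. We
have also assumed that the vacuum is separating for wedges, which in local
theories is a consequence of the other axioms. Finally, one would like to know
when $\F$ itself extends to a locally covariant theory, so that
\eqref{eq:main} becomes a statement about functors.

\end{document}
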